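\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2.}}

\begin{document}

\title{A Short Proof of the Transverse Braiding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every transverse link in a closed contact
3-manifold is transversely isotopic to a braid in any given supporting
open book. The proof uses neither Bennequin's theorem nor any genericity
result for families of characteristic foliations.
\end{abstract}

\maketitle

\section{Introduction}

The passage from links to braids goes back to Alexander \cite{Al}.
Bennequin \cite{Be} showed that a link transverse to the standard contact
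structure on $\R^3$ can be braided without losing transversality on the
way. Pavelescu \cite[Theorem 3.2]{Pa} and, independently, Mitsumatsu and
Mori \cite{MM} extended this to every closed contact 3-manifold and every
supporting open book. Our purpose is to give a simpler proof of this
extension.

The argument of \cite{Pa} has two halves. The first moves the unbraided
part of the link towards the binding along the characteristic foliations
of the pages. These foliations vary from page to page and bifurcate, so
the points that never reach the binding form a complicated set. Cieliebak
and Volkov \cite[Section 2]{CV} work this half out in detail: they perturb
the open book to make the family generic, divide the trapped set into six
kinds of strata, and clear the strata in turn. The second half, in
\cite{Pa}, in \cite{CV} and in the version for rational open books
\cite{So}, is an appeal to a relative form of Bennequin's theorem. The
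proof of that theorem removes the unbraided arcs one at a time, and must
control how each of them crosses the others (see \cite{Be}, and \cite{OS}
for a parametric version).

We replace the stratification by one contact flow, which pushes the link
off the region carrying the monodromy. After that the link sees a single
Morse flow on a single surface. We replace Bennequin's induction by one
explicit translation along a helicoid, which braids all the remaining arcs
at once. The open book stays fixed, and the only results quoted from
contact geometry are Gray's theorem and the existence of a contact vector
field with a given Hamiltonian.

Several ingredients are borrowed. Wrinkling a link, in particular where
one strand shadows another, is Bennequin's idea; we take the word
``shadow'' from \cite{OS}. Flowing along the pages, wrinkling on the
trapped set, and the page-preserving Gray isotopy come from \cite{Pa}.
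Cylindrical coordinates on the complement of the skeleton appear in
\cite{GL}, and contact flows are used to push Legendrians off a page in
\cite{AA}. We know of no earlier use of the helicoid, although its inverse
moves the axis instead of the link, in the spirit of Morton's threading
\cite{Mo}. We have not been able to consult \cite{MM} and make no
comparison with it. The Markov theorem that is also stated in \cite{Pa} is
a separate result, which we do not treat.

\section{Contact Structures and Open Books}

Throughout, $M$ is a closed, connected, oriented 3-manifold, and a contact
structure is a cooriented plane field $\xi=\ker\alpha$ with
$\alpha\wedge d\alpha>0$. An oriented link is \emph{transverse} if $\alpha$
is positive along it, and a \emph{transverse isotopy} is an isotopy through
such links. Any $C^1$-small perturbation of a transverse link is achieved
by a transverse isotopy.

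For each function $H$ there is a unique vector field $Z$ whose flow
preserves $\xi$ and which has $\alpha(Z)=H$. It is $Z=HR+Y$, where $R$ is
the Reeb field and $Y\in\xi$ is defined by $\iota_Yd\alpha=-dH$ on $\xi$
\cite[Section 2.3]{Ge}.

\begin{theorem}[Gray; see {\cite[Section 2.2]{Ge}}]\label{gray}
Let $\alpha_t$ be a smooth family of contact forms on $M$, and define
$V_t\in\ker\alpha_t$ by $\iota_{V_t}d\alpha_t=-\frac{d}{dt}\alpha_t$ on
$\ker\alpha_t$. The flow of $V_t$ carries $\ker\alpha_0$ to
$\ker\alpha_t$, preserving coorientations.
\end{theorem}

An \emph{open book} $(L,\theta)$ consists of a nonempty oriented link $L$,
the \emph{binding}, and a fibration
$\theta:M\setminus L\to S^1=\R/2\pi\mathbb{Z}$ which is the polar angle in
a tubular neighborhood $L\times D^2$. On this tube we use positively
oriented coordinates $(z,w)$, with $z\in L$ and $w=re^{i\theta}$. The
fibers are the \emph{pages}, and they are cooriented by $d\theta$. The open
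book \emph{supports} $\xi$ if $\xi=\ker\alpha$ for a form $\alpha$ which is
positive on $L$ and has $d\alpha>0$ on the pages. (In \cite{Pa} this is
required only after an isotopy of $\xi$, which is then performed in the
course of the proof. The two conventions give the same theorem.)

We need the contact structure of Thurston and Winkelnkemper \cite{TW} in a
particular form, so we go through its construction. A page $\Sigma$ carries
a 1-form $\lambda$ with the following properties, where the vector field
$X$ is defined by $\iota_Xd\lambda=\lambda$:
\begin{enumerate}
\item[(a)] $d\lambda>0$, and $\lambda=dz/r^2$ near $L$, for a suitable
parameter $z$ on $L$;
\item[(b)] the points that do not tend to $L$ under the forward flow of $X$
form a finite graph $\Gamma$, whose vertices are zeros of $X$ and whose
edges are flow lines.
\end{enumerate}
This is the usual Weinstein structure on a surface. To build it, take a
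Morse function $F$ on the closed page, constant and maximal on the
boundary, whose critical points are interior minima and saddles. Take a
gradient-like field $Y$ equal to $x\partial_x+y\partial_y$ near the minima
and to $2x\partial_x-y\partial_y$ near the saddles. For an area form
$\omega$ and large $C$, the field $Y$ has positive divergence with respect
to $e^{CF}\omega$. So $\lambda=\iota_Y(e^{CF}\omega)$ has $d\lambda>0$, and
$X$ is a positive multiple of $Y$. Now attach the ends $(L\times(0,1],\,
dz/r^2)$ and identify the result with $\Sigma$, matching the coordinates
$(z,r)$ near $L$.

Near $L$ we have $X=-\frac12r\partial_r$. Extend $z$ and $r$ to
$\Sigma\setminus\Gamma$ by requiring $Xz=0$ and $Xr=-r/2$. This identifies
$\Sigma\setminus\Gamma$ with $L\times(0,\infty)$. Since
$\mathcal{L}_X\lambda=\lambda$, the formula $\lambda=dz/r^2$ holds on all
of $\Sigma\setminus\Gamma$.

Write
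\[
M\setminus L=\Sigma\times[-\pi,\pi]\,/\,(x,\pi)\sim(\phi(x),-\pi),
\]
with a product structure that agrees near $L$ with that of the tube. For
small $r_*$ the monodromy $\phi$ is supported in the interior of the
compact surface $\Sigma_0=\Sigma\setminus\{r<r_*\}$. Let $\lambda_\theta$
be a path of convex combinations of $\lambda$ and $\phi^*\lambda$, equal to
$\lambda$ for $\theta\le1$ and to $\phi^*\lambda$ near $\theta=\pi$. Since
$\partial_\theta\lambda_\theta$ has compact support,
$d\theta+\epsilon\lambda_\theta$ is a contact form on $M\setminus L$ for
small $\epsilon>0$. We absorb $\epsilon$ into $\lambda$ and $z$, and put
\[
\alpha=d\theta+\lambda_\theta .
\]
Near $L$ we have $r^2\alpha=dz+r^2d\theta$, so $\ker\alpha$ extends to a
contact structure on $M$, which we call the \emph{model}. The open book
supports it. Indeed, multiply $\alpha$ by a positive function that is
constant for $r\ge r_*$ and on $\Gamma$, and equals $r^2k(r)$ for
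$0<r\le r_*$, where $k'<0$ and $k=1-r^2$ near $r=0$.

All the dependence on the monodromy is confined to the compact box
\[
P=\Sigma_0\times[-1,\pi].
\]
The complement of $L\cup P$ is an open subset of $\Sigma\times S^1$, and on
it $\alpha=d\theta+\lambda$. If we also discard the \emph{skeleton}
$S_0=\Gamma\times(-\pi,-1)$, we obtain cylindrical coordinates:
\begin{equation}\label{omega}
\begin{gathered}
\Omega:=M\setminus(P\cup S_0)=\{r<r_*\}\cup\{-\pi<\theta<-1\}
\subset L\times\C,\\
\xi|_\Omega=\ker(dz+r^2d\theta).
\end{gathered}
\end{equation}
Each point of $\Omega$ is joined to $L$ by a \emph{radial segment} in
$\Omega$, along which $z$ and $\theta$ are constant.

To pass from the model to any other supported structure we use Giroux's
interpolation \cite{Gi}, \cite{Et}, together with an observation from
\cite{Pa}.

\begin{theorem}\label{path}
Let $\xi_0$ and $\xi_1$ be supported by $(L,\theta)$. There are a 1-form
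$\beta$, which vanishes on $L$ and is a positive multiple of $d\theta$
elsewhere, and a path of 1-forms $\alpha_u$, $u\in[0,1]$, such that
\begin{enumerate}
\item[i)] $\ker\alpha_0=\xi_0$, $\ker\alpha_1=\xi_1$, and
$\alpha_u+t\beta$ is contact for all $u$ and all $t\ge0$;
\item[ii)] the Gray isotopy $\sigma_{u,t}$ of the family
$t\mapsto\alpha_u+t\beta$ preserves $L$ and each page.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\alpha_0,\alpha_1$ be forms as in the definition of support, and
shrink the tube until both are positive on $\partial_z$. Put
$\beta=f(r)\,d\theta$, where $f'\ge0$, $f=r^2$ near $L$, and $f$ is
constant outside the tube. For $a_u=(1-u)\alpha_0+u\alpha_1$ we have
\[
(a_u+t\beta)\wedge d(a_u+t\beta)
=a_u\wedge da_u+t\,(\beta\wedge da_u+a_u\wedge d\beta).
\]
Both terms in the last bracket are nonnegative. The first is positive off
$L$, and the second is positive on $L$. As $a_u$ is already contact for $u$
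near $0$ or $1$, the path $\alpha_u=a_u+Tu(1-u)\beta$ satisfies i) for
large $T$.

The field $V$ generating $\sigma_{u,t}$ lies in the contact planes and
satisfies $\iota_Vd(\alpha_u+t\beta)=-\beta$ on them. Hence $V=0$ on $L$.
Evaluating on $V$ gives $\beta(V)=0$, so $d\theta(V)=0$ off $L$.
\end{proof}

\section{Braiding Transverse Links}

The prototype of the result is the following theorem. We do not assume it;
see Remark \ref{rem}.

\begin{theorem}[Bennequin \cite{Be}]\label{ben}
In $(\R^3,\ker(dz+r^2d\theta))$, every transverse isotopy class of links
contains a closed braid about the $z$-axis.
\end{theorem}

We parametrize a link $K$ by a variable $s$ and write a prime for $d/ds$. A
point of $K\setminus L$ is \emph{good} if $\theta'>0$ there, and \emph{bad}
otherwise. The link is a \emph{braid} if it misses $L$ and all its points
are good.

\begin{theorem}[\cite{Pa}, \cite{MM}]\label{main}
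Let $\xi$ be a contact structure on $M$ supported by the open book
$(L,\theta)$. Every transverse link $K$ in $(M,\xi)$ is transversely
isotopic to a braid with respect to $(L,\theta)$.
\end{theorem}

\begin{proof}
We aim for a position in which $\theta$ increases along $K$ outside a tube
around $L$, while $z$ increases along $K$ inside it. Steps 1--3 reach this
position. Step 4 then squeezes the strands inside the tube into a thin
cable and moves the cable onto a helix. The link is called $K$ at every
stage.

\step{0}{Reduction to the model}
Suppose that the theorem holds for the model $\xi_1$, and let $\xi_0=\xi$.
Take $\alpha_u$, $\beta$ and $\sigma_{u,t}$ from Theorem \ref{path}, and
let $\psi_u$ be the Gray isotopy of the family $\alpha_u$. By assumption
$\psi_1(K)$ is transversely isotopic in $\xi_1$ to a braid $B$, so $K$ is
transversely isotopic in $\xi_0$ to $\psi_1^{-1}(B)$.

Since $\beta$ is positive along $B$, so is $\alpha_1+t\beta$ for all
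$t\ge0$. For some large $t_0$, so is $\alpha_u+t_0\beta$ for all $u$. Thus
the links $\psi_u^{-1}\sigma_{u,t}^{-1}(B)$ remain transverse to $\xi_0$ as
$(u,t)$ moves in straight lines from $(1,0)$ to $(1,t_0)$ and then to
$(0,t_0)$. The first of them is $\psi_1^{-1}(B)$. The last is
$\sigma_{0,t_0}^{-1}(B)$, which is a braid by Theorem \ref{path} ii). From
now on $\xi$ is the model.

\step{1}{Pushing $K$ off the box}
Perturb $K$ to miss the graph $\Gamma\times\{0\}$. Let $Z$ be a contact
vector field with $\alpha(Z)=\theta$ near $P$, and with $Z=0$ near $L$.
Near $P$ we have $Z=\theta R+Y$, where $\iota_Yd\alpha=-d\theta$ on $\xi$.
Evaluating on $Y$ gives $d\theta(Y)=0$, so
\[
d\theta(Z)=\theta\,d\theta(R).
\]
Here $d\theta(R)>0$, because $d\alpha$ is positive on the pages. Moreover
$\alpha=d\theta+\lambda$ near $\Sigma_0\times\{0\}$ and near
$\partial\Sigma_0\times[-1,\pi]$, and there $Z=\theta\partial_\theta+X$.

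It follows that $Z$ points out of $P$ along every face, so no orbit enters
$P$. An orbit that stays in $P$ forever must have $\theta=0$, since
otherwise $|\theta|$ grows exponentially. It is then an orbit of $X$ that
stays in $\Sigma_0$, so it lies in $\Gamma\times\{0\}$. Writing $Z^t$ for
the flow, we see that the compact sets $\{p\in K: Z^t(p)\in P\}$ decrease
with $t$ and have empty intersection. One of them is therefore empty, and
the flow carries $K$ off $P$. Perturb $K$ once more to miss $L$.

\step{2}{Wrinkling}
Now $K(s)=(\gamma(s),\theta(s))$ lies in $\Sigma\times S^1$, and
transversality reads
\[
\theta'+\lambda(\gamma')>0 .
\]
Call a point of $K$ \emph{descending} if $\lambda(\gamma')\le0$; in
$\Omega$ this means $z'\le0$. The bad points and the descending points form
disjoint compact sets. We shall arrange that
\begin{equation}\label{clear}
\begin{gathered}
\text{every bad point lies in $\Omega$, and}\\
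\text{its radial segment contains no descending point.}
\end{gathered}
\end{equation}
Both conditions come from one local move.

\begin{claim}
Let $S$ be a closed subset of an open set in $M\setminus(L\cup P)$ that
contains all the bad points. Suppose that, near each bad point $p\in S$,
the set $S$ lies in the union of the zero sets of finitely many functions
$G$, each satisfying
\begin{equation}\label{G}
G=0,\qquad dG(K')>0,\qquad dG(\partial_\theta)\ge0\qquad\text{at }p.
\end{equation}
Then there is a transverse isotopy after which $S$ contains no bad point.
It changes only $\theta(s)$, and only in arbitrarily small neighborhoods of
finitely many bad points.
\end{claim}

Each $G$ increases along $K$ near $p$, so the bad points in $S$ are
isolated, hence finite in number. Let $p=K(0)$ be one of them. For a small
$\epsilon>0$, the forms $\alpha$ and $dG$ are all positive on
$K'(0)+c\,\partial_\theta$ whenever $c\ge-\epsilon$. Choose a compactly
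supported function $g$ with
\[
g(0)=0,\qquad g'(0)>-\theta'(0),\qquad g'\ge-\epsilon,
\]
and replace $\theta(s)$ by $\theta(s)+t\delta g(s/\delta)$, for
$0\le t\le1$. As $\delta\to0$ the altered arcs shrink to $p$, and their
velocities approach the compact set
$\{K'(0)+c\,\partial_\theta:-\epsilon\le c\le\max g'\}$. So for small
$\delta$ the forms $\alpha$ and $dG$ are positive along these arcs. No
double point is created: $\gamma$ is unchanged and is injective near $s=0$,
because $\lambda(\gamma'(0))>0$, while the rest of $K$ stays away from $p$.
At $t=1$ the altered arc meets $S$ only at $p$, since each $G$ increases
along it, and $p$ has become good. This proves the Claim.

First apply the Claim to the skeleton $S_0$. At a bad point
$\lambda(\gamma')>0$, while $\lambda(X)=0$. So a bad point of $S_0$
projects to the interior of an edge of $\Gamma$, and $\gamma$ crosses this
edge transversally. A local defining function of the edge, with the right
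sign, satisfies \eqref{G}. We may therefore assume that all bad points lie
in $\Omega$.

Next apply the Claim to the \emph{shadow} $S$, the set of points of
$\Omega\setminus L$ whose radial segment contains a descending point. It is
closed in $\Omega\setminus L$. Let $p\in S$ be bad, and let $q$ be a
descending point on its segment. At $q$ we have $z'\le0<z'+r^2\theta'$. So
$\theta'>0$ there, and near $q$ the link satisfies an equation
$z=h(\theta)$ whose slope $m=-\frac{dh}{d\theta}(\theta(q))$ obeys
\[
0\le m<r(q)^2\le r(p)^2 .
\]
In particular the points $q$ are isolated on the segment, so there are
finitely many of them. By compactness of the descending set, near $p$ the
shadow lies in the union of the zero sets of the corresponding functions
$G=z-h(\theta)$. At $p$ we have $\theta'\le0$, and hence
\[
dG(\partial_\theta)=m\ge0,\qquad
dG(K')=z'+m\theta'\ge z'+r(p)^2\theta'>0 .
\]
Thus \eqref{G} holds. The new wrinkles lie in $\Omega$, away from the
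descending points, and they do not change $\gamma$. So they change neither
the descending set nor its shadow, and we obtain \eqref{clear}.

\step{3}{Pulling the bad points in}
We use the following immediate observation.
\begin{equation}\label{radial}
\text{If $z'>0$, then $z'+r^2\theta'>0$ remains true when $r$ is
decreased.}
\end{equation}
Fix a tube $N=\{r\le r_0\}\subset\Omega$ disjoint from $K$. By
\eqref{clear}, the radial segments of the bad points form a compact subset
of $\Omega$ that contains no descending point. Choose a function
$\chi\ge0$ equal to $1$ on this subset, whose support is compact in
$\Omega$ and contains no descending point. The flow of $-\chi\,r\partial_r$
preserves $z$ and $\theta$, so it preserves the properties of being bad and
of being descending. By \eqref{radial} it keeps $K$ transverse. It fixes
the descending points, and after a long time it has carried every bad point
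into the interior of $N$. We now have
\begin{equation}\label{position}
z'>0\ \text{ on } K\cap N,\qquad
\theta'>0\ \text{ on } K\setminus\operatorname{int}N .
\end{equation}

\step{4}{Translating along a helicoid}
A $C^1$-small perturbation preserves \eqref{position} and makes $K$ meet
$\partial N$ in finitely many points, with distinct $z$-coordinates. Near
each of these points $z'$ and $\theta'$ are both positive, so along $K$ the
angle $\theta$ is a function of $z$ with positive derivative. Extend these
finitely many germs to a map
\[
\tau:L\to S^1,\qquad d\tau/dz>0 .
\]
This is possible because $\tau$ may wind around $S^1$ as often as we like.
Near $\partial N$ the link lies on the helicoid $\{\theta=\tau(z)\}$.
Choose $r_1<r_0$ so that this is still true near the whole shell
$\{r_1\le r\le r_0\}$. Call the part of $K$ in this shell \emph{outer}, and
the part in $\{r\le r_1\}$ \emph{inner}. We apply two ambient isotopies,
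both supported in $N$ and both preserving $z$.

The first is a radial isotopy that never increases $r$ and whose final map
is $w\mapsto\epsilon w$ on $\{r\le r_1\}$. The constant $\epsilon<1/4$ will
be chosen below. By \eqref{radial} the link stays transverse, and its outer
part stays on the helicoid.

The second is the flow, for time $r_0/4$, of the vector field
\[
\frac{dw}{dt}=\rho(r)\,e^{i\tau(z)},
\]
where $\rho\ge0$ equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. On
the helicoid this field points radially outwards. So the outer part keeps
its coordinates $z(s)$ and $\theta(s)$. Both have positive derivative, so
the outer part stays transverse and good.

Let $(z(s),w(s))$ be the inner part as it was before the two isotopies. At
time $t$ of the second isotopy it has become
\[
w_t(s)=\epsilon\,w(s)+t\,e^{i\tau(z(s))} .
\]
Along this curve
\[
r^2\theta'=\operatorname{Im}\big(\overline{w_t}\,w_t'\big)
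=t^2\,\frac{d\tau}{dz}\,z'+O(\epsilon),
\]
uniformly in $s$ and $t$, since $z(s)$, $w(s)$ and $\tau$ do not depend on
$\epsilon$. On the compact inner part, $z'$ and $d\tau/dz$ have positive
lower bounds. So for small $\epsilon$ we have $z'+r^2\theta'>0$ at all
times, and $r^2\theta'>0$ at the final time $t=r_0/4$. Thus the inner part
stays transverse, and it ends up disjoint from $L$ and good. Outside $N$
the link is good by \eqref{position} and has not moved. The final link is a
braid.
\end{proof}

\begin{remark}\label{rem}
To obtain Theorem \ref{ben}, let $L$ be the $z$-axis and $\Omega=\R^3$, and
perturb $K$ off $L$. There is no box and no skeleton, and Steps 2--4 apply
as they stand.
\end{remark}

\begin{thebibliography}{MM}

\bibitem[AA]{AA} S. Akbulut and M. F. Arikan, \emph{On Legendrian
embeddings into open book decompositions}, arXiv:1702.07415.

\bibitem[Al]{Al} J. W. Alexander, \emph{A lemma on systems of knotted
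curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de
Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[CV]{CV} K. Cieliebak and E. Volkov, \emph{Stable Hamiltonian
structures in dimension three are supported by open books},
arXiv:1012.3854.

\bibitem[Et]{Et} J. B. Etnyre, \emph{Lectures on open book decompositions
and contact structures}, Clay Math. Proc. \textbf{5} (2006), 103--141.

\bibitem[GL]{GL} D. T. Gay and J. E. Licata, \emph{Morse structures on open
books}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3771--3802.

\bibitem[Ge]{Ge} H. Geiges, \emph{An Introduction to Contact Topology},
Cambridge Studies in Advanced Mathematics \textbf{109}, Cambridge
University Press, 2008.

\bibitem[Gi]{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension
trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002),
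Vol. II, 405--414.

\bibitem[MM]{MM} Y. Mitsumatsu and A. Mori, \emph{On Bennequin's isotopy
lemma}, appendix to Y. Mitsumatsu, \emph{Convergence of contact structures
to foliations}, in Foliations 2005, World Scientific, 2006.

\bibitem[Mo]{Mo} H. R. Morton, \emph{Threading knot diagrams}, Math. Proc.
Cambridge Philos. Soc. \textbf{99} (1986), 247--260.

\bibitem[OS]{OS} S. Yu. Orevkov and V. V. Shevchishin, \emph{Markov theorem
for transversal links}, J. Knot Theory Ramifications \textbf{12} (2003),
905--913; arXiv:math/0112207.

\bibitem[Pa]{Pa} E. Pavelescu, \emph{Braiding knots in contact
3-manifolds}, Pacific J. Math. \textbf{253} (2011), 475--487;
arXiv:0902.3715.

\bibitem[So]{So} I. So, \emph{A transverse braiding theorem with rational
open book decomposition}, arXiv:2503.18106.

\bibitem[TW]{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the
existence of contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975),
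345--347.

\end{thebibliography}

\end{document}
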